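\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}

\begin{document}
\title{MDS Storage Codes with $\delta$-Optimal Access Property and Sub-packetization Subexponential in the Code Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$ MDS code has the $\delta$-optimal access property if any node can be repaired from any $d=k+\delta-1$ other nodes by reading a fraction $1/\delta$ of each. The smallest known sub-packetization level of such codes is $\delta^{\lceil n/\delta\rceil}$, whatever the dimension $k$, and this value is often quoted as optimal. We show that at low rates it is exponentially far from optimal. For every fixed $\delta$ and over every finite field, there are MDS codes with the $\delta$-optimal access property for all nodes and sub-packetization level $\exp(O(k\log^2(en/k)))$. This meets the known lower bound $\exp(\Omega(k))$ up to the factor $\log^2(en/k)$ in the exponent. In particular, a level subexponential in $n$ is possible if and only if the rate tends to zero, and for fixed $k$ a quasi-polynomial level suffices. The codes place their symbols on the facets, and their parity checks on the cells, of an arrangement of hypersurfaces in a torus. The proof shows existence and does not give explicit codes.
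\end{abstract}

\section{Introduction}

A distributed storage system based on an $(n,k)$ maximum distance separable (MDS) code keeps $N$ field symbols on each of $n$ nodes, and any $k$ nodes determine the file. The number $N$ is the \textit{sub-packetization level}. When one node fails, it is rebuilt from $d$ \textit{helper nodes}, where $k<d<n$. By the cut-set bound \cite{Dimakis}, the amount of data downloaded is at least
\begin{equation}\label{eq:cutset}
\frac{dN}{\delta},\qquad \delta=d-k+1.
\end{equation}
If \eqref{eq:cutset} is attained for every failed node and every set of $d$ helpers, the code has the \textit{$\delta$-optimal repair property}. If moreover the helpers only read and forward stored symbols, it has the \textit{$\delta$-optimal access property}. A basic problem is to find the least $N$ for which such codes exist \cite{survey}.

For $d<n-1$, Ye and Barg \cite{YB} gave explicit optimal-access codes with $N=\delta^n$. Liu, Li and Tang \cite{LLT} reduced this to $\delta^{\lceil n/2\rceil}$ by a generic transformation. The level $\delta^{\lceil n/\delta\rceil}$ was obtained non-explicitly in \cite{RKV}, explicitly for $\delta\le4$ in \cite{VBK}, and explicitly for all $\delta$ in \cite{LWHY}. For fixed $\delta$, all these levels are exponential in $n$, however small $k$ is.

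The level $\delta^{\lceil n/\delta\rceil}$ is often described as a lower bound, for instance in \cite{LLT}. What Balaji, Vajha and Kumar \cite{BVK} proved is
\begin{equation}\label{eq:BVK}
N\ge\min\big\{\delta^{\lceil (n-1)/\delta\rceil},\ \delta^{k-1}\big\},
\end{equation}
provided that the symbols read from a helper do not depend on who the other helpers are. At rates above about $1/\delta$ the first term is the smaller one, and the known codes are essentially optimal. At lower rates the gap is wide. For fixed $k$ and $\delta$, the bound \eqref{eq:BVK} is a constant while the best construction is exponential in $n$.

Much smaller levels are known when helpers may compute. The product-matrix codes \cite{RSK} have $N=\delta$ for every $n$ if $d\ge2k-2$, and multilinear generalizations are studied in \cite{DW,Wang26}. These works do not provide optimal access. To our knowledge, it has been open whether optimal access forces $N$ to be exponential in the length of the code, or only in its dimension.

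In this paper, we answer this question. We prove that for all $n>d>k$ there is an MDS code $\mathcal C$ with the $\delta$-optimal access property for all nodes and
\begin{equation}\label{eq:main}
\ln N=O\Big(d\,\delta^2\,\ln\frac{en}{d}\,\ln\frac{\delta n}{d}\Big),
\end{equation}
where the implied constant is absolute. Table \ref{tab} compares $\mathcal C$ with earlier codes.

\begin{table}[htbp]
\centering
\caption{Some $(n,k)$ MDS codes with the $\delta$-optimal access property for all nodes, for fixed $\delta$.}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline Codes & Sub-packetization level $N$ & Field size & Explicit\\ \hline\hline
Ye--Barg \cite{YB} & $\delta^n$ & $O(n)$ & Yes\\ \hline
Liu--Li--Tang \cite{LLT} & $\delta^{\lceil n/2\rceil}$ & $O(n)$ & Yes\\ \hline
Rawat--Koyluoglu--Vishwanath \cite{RKV} & $\delta^{\lceil n/\delta\rceil}$ & exponential in $n$ & No\\ \hline
Vajha--Balaji--Kumar \cite{VBK} ($\delta\le4$) & $\delta^{\lceil n/\delta\rceil}$ & $O(n)$ & Yes\\ \hline
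Li--Wang--Hu--Ye \cite{LWHY} & $\delta^{\lceil n/\delta\rceil}$ & $O(n)$ & Yes\\ \hline
New code $\mathcal C$ (Theorem \ref{thm:main}) & $\exp(O(k\log^2(en/k)))$ & any & No\\ \hline
\end{tabular}
\end{table}

For fixed $\delta$, the new code has the following features.
\begin{itemize}
\item At every sufficiently small constant rate, its sub-packetization level is exponentially smaller than $\delta^{\lceil n/\delta\rceil}$. For fixed $k$ the level is $n^{O(\log n)}$.
\item It determines the logarithm of the least possible level, for all $n$ and $k\ge2$, up to a factor $O(\log^2(en/k))$.
\item The symbols read from a helper do not depend on the other helpers. Hence the second term in \eqref{eq:BVK} cannot be removed.
\end{itemize}
The constant in \eqref{eq:main} is very large and we have not optimized it. The result is asymptotic, and it gives no improvement at high rates.

The idea is as follows. In the earlier codes every row of the array contains a symbol of every node, and each row used in a repair recovers its own share of the failed node. This local requirement leads to exponentially many rows. In our code a parity check involves only some of the nodes, and many checks used in a repair do not involve the failed node at all. Their information is passed on to the failed node through the unknown symbols of the nodes that are not contacted. When $d$ is much smaller than $n$, these nodes offer enough capacity.

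Several ingredients are known. Symbols on edges and checks on vertices go back to Tanner \cite{Tanner}, and generic coefficients were used for optimal-access codes in \cite{RKV}. Lemma \ref{lem:forms} combines lossless expanders \cite{CRVW} with a closure argument familiar from proof complexity \cite{AR}, and its conclusion is a form of the exact recovery condition in sparse approximation \cite{Tropp}. The pruning in Lemma \ref{lem:round} is in the spirit of expander trimming \cite{SW}.

\section{Preliminaries}

We write $[a:b)=\{a,a+1,\ldots,b-1\}$. Throughout, $n>d>k\ge1$, $r=n-k$ and $\delta=d-k+1$. Node $j\in[0:n)$ stores a vector $\mathbf f_j\in\mathbb F_q^N$, and a code is given by $rN$ parity checks
\begin{equation}\label{eq:pc}
A_0\mathbf f_0+A_1\mathbf f_1+\cdots+A_{n-1}\mathbf f_{n-1}=\mathbf 0,
\end{equation}
where each $A_j$ is an $rN\times N$ matrix over $\mathbb F_q$.

\subsection{MDS Property}
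The code \eqref{eq:pc} is MDS if, for every $k$-subset $Q$ of $[0:n)$, the square matrix formed by the blocks $A_j$ with $j\notin Q$ is nonsingular.

\subsection{Optimal Access Property}
To establish the $\delta$-optimal access property, we give a set $S_{i,j}$ of $N/\delta$ symbols of node $j$ for each pair $i\ne j$. For every $d$-subset $\mathcal H$ of $[0:n)\setminus\{i\}$, the symbols in $S_{i,j}$, $j\in\mathcal H$, must determine $\mathbf f_i$.

In general the set read from node $j$ may also depend on $\mathcal H$. The following bound holds even in that case. It is the bound of Tamo, Wang and Bruck for codes with $\delta$ parities, applied to the code punctured to $d+1$ nodes.

\begin{Lemma}[\cite{TWB}]\label{lem:TWB}
A linear $(n,k)$ MDS code with the $\delta$-optimal access property for all nodes has $N\ge\delta^{(k-1)/\delta}$.
\end{Lemma}

\section{A Generic Construction of MDS Codes}\label{sec:generic}

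In this section, we turn a family of probability distributions into a code. The MDS property and the access property are then reduced to one inequality.

\subsection{The Generic Construction}
A \textit{pattern} is a subset $\lambda$ of $[0:n)$. The pattern of a symbol or a check will list the nodes in whose repair it is used.

For each node $j$, let $p_j$ be a probability distribution on the patterns that do not contain $j$. Let $N$ be a positive integer such that every $Np_j(\lambda)$ is a multiple of $n\delta$. For an arbitrary pattern $\lambda$, put
\[
\alpha_j(\lambda)=\begin{cases}1/\delta,& j\in\lambda,\\ 1-1/\delta,& j\notin\lambda,\end{cases}
\qquad a_j(\lambda)=\alpha_j(\lambda)\,p_j(\lambda\setminus\{j\}).
\]
Then $a_j$ is a probability distribution on all patterns. The construction has three steps.

\noindent\textbf{\textit{Step 1: Label the symbols.}} Give the pattern $\lambda$ to $Np_j(\lambda)$ symbols of node $j$. Let $S_{i,j}$ consist of the symbols of node $j$ whose pattern contains $i$.

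\noindent\textbf{\textit{Step 2: Label the checks.}} Give the pattern $\lambda$ to $\frac{rN}{n}\sum_j a_j(\lambda)$ checks. These numbers are integers and add up to $rN$.

\noindent\textbf{\textit{Step 3: Fill in the parity-check matrix.}} A check with pattern $\lambda$ is \textit{adjacent} to the symbols of node $j$ with pattern $\lambda\setminus\{j\}$. Put a separate indeterminate in $A_j$ for each adjacent pair, and zeros elsewhere.

\subsection{MDS Property and Access Property}
We treat reconstruction and repair together. A \textit{task} consists of a set $Q$ of nodes, numbers $c_j$ that vanish for $j\notin Q$, and a family $\Omega$ of patterns. There are two kinds.
\begin{itemize}
\item \textit{Reconstruction.} Here $|Q|=k$, $c_j=1$ for $j\in Q$, and $\Omega$ contains all patterns.
\item \textit{Repair of node $i$ from a $d$-set $\mathcal H$.} Here $Q=\mathcal H\cup\{i\}$, $c_j=1$ for $j\in\mathcal H$, $c_i=1-\delta$, and $\Omega=\{\lambda: i\in\lambda\}$.
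\end{itemize}
In both cases $\sum_jc_j=k$. The number of tasks is $T=\binom nk+n\binom{n-1}{d}$.

For a family $X$ of patterns, define
\[
D(X)=\sum_{j=0}^{n-1}\Big(c_j-\frac kn\Big)a_j(X).
\]
Let $b_j(X)$ be the $p_j$-probability of the set of $\lambda$ for which exactly one of $\lambda$ and $\lambda\cup\{j\}$ lies in $X$.

\begin{Theorem}\label{thm:generic}
Suppose that
\begin{itemize}
\item[C1.] $p_j(\{\lambda:i\in\lambda\})=1/\delta$ for all $i\ne j$;
\item[C2.] $D(X)\le\frac1\delta\sum_{j\notin Q}b_j(X)$ for every task and every $X\subseteq\Omega$.
\end{itemize}
If $q>T$, the indeterminates can be given values in $\mathbb F_q$ such that \eqref{eq:pc} is an MDS code with the $\delta$-optimal access property for all nodes.
\end{Theorem}

\begin{proof}
To each task we attach the submatrix whose rows are the checks with pattern in $\Omega$ and whose columns are the \textit{unknowns}, defined as follows.
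\begin{itemize}
\item[(i)] For reconstruction, the unknowns are the $rN$ symbols of the nodes outside $Q$. The submatrix is square, and the MDS property says that it is nonsingular.
\item[(ii)] For repair, the unknowns are all symbols of node $i$ and the symbols in $S_{i,j}$ for $j\notin Q$. By C1, $|S_{i,j}|=N/\delta$, so there are $N+(r-\delta)N/\delta=rN/\delta$ unknowns. Also $a_j(\Omega)=1/\delta$ for every $j$, so there are $rN/\delta$ rows. Apart from the unknowns, these rows involve only the symbols in $S_{i,j}$, $j\in\mathcal H$. Hence node $i$ can be repaired if the submatrix is nonsingular.
\end{itemize}

We verify Hall's condition for each submatrix. Take a set of its rows, and let $X\subseteq\Omega$ be the family of their patterns. The set has at most $N(1-k/n)\sum_ja_j(X)$ rows. Since $1-\alpha_j\ge1/\delta$, it is adjacent to at least $N(a_j(X)+b_j(X)/\delta)$ unknowns of each node $j\notin Q$. In a repair task it is also adjacent to $N\delta a_i(X)$ unknowns of node $i$. In both cases the number of adjacent unknowns is at least
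\[
N\sum_j(1-c_j)a_j(X)+\frac N\delta\sum_{j\notin Q}b_j(X),
\]
and by C2 this is at least the number of rows.

Thus the nonzero entries of each submatrix contain a perfect matching. They are distinct indeterminates, so the determinant is a nonzero polynomial of degree at most one in each variable. The product of the $T$ determinants has degree at most $T<q$ in each variable, and so it is nonzero at some point over $\mathbb F_q$.
\end{proof}

\begin{Example}
Under $p_j$, let each $i\ne j$ belong to the pattern independently with probability $1/\delta$. All the $a_j$ coincide, so $D(X)=0$ and C2 holds. We get a code with $N=n\delta^n$, similar to that of \cite{YB}.

At the other extreme, let $\delta=2$ and let $p_j$ be uniform on the two patterns $[0:j)$ and $[j+1:n)$. Then C1 holds, but C2 fails for $k\ge2$. Indeed, the checks with pattern $\{0\}$ involve only nodes $0$ and $1$, and they are wasted when both nodes lie in $Q$. We need few patterns, arranged so that no small set of nodes can isolate a part of the checks.
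\end{Example}

\section{Pattern Distributions from a Torus}\label{sec:torus}

Fix the parameters
\[
\gamma=\frac1{64\delta},\quad \epsilon=\frac\gamma3,\quad \Delta=\frac{\lceil2+\ln(n/d)\rceil}{\epsilon},\quad B=\frac{32d}{\epsilon},\quad m=B\Delta .
\]
We choose $n$ linear forms on an $m$-dimensional torus, build a weighted graph from their level sets, and then round the weights.

\subsection{The Linear Forms}

\begin{Lemma}\label{lem:forms}
There are $\Delta$-subsets $T_0,\ldots,T_{n-1}$ of $[0:m)$, with indicator vectors $\xi_0,\ldots,\xi_{n-1}$, such that every nonempty $Q\subseteq[0:n)$ with $|Q|\le2d$ has the following properties.
\begin{itemize}
\item[(i)] The elements of $Q$ can be ordered as $i_1,\ldots,i_{|Q|}$ so that each $T_{i_a}$ contains a coordinate $t_a$ lying in no $T_{i_b}$ with $b>a$.
\item[(ii)] There are vectors $\eta_i\in\mathbb R^m$, $i\in Q$, with $\langle\xi_i,\eta_i\rangle=1$ and $\langle\xi_j,\eta_i\rangle=0$ for distinct $i,j\in Q$, such that
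\[
\sum_{i\in Q}|\langle\xi_l,\eta_i\rangle|\le\gamma\quad\text{for all }l\notin Q.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Write $T(Q)=\bigcup_{j\in Q}T_j$. We first find sets with
\begin{equation}\label{eq:exp}
|T(Q)|\ge(1-\epsilon)\Delta|Q|\quad\text{whenever }|Q|\le4d.
\end{equation}
Split $[0:m)$ into $\Delta$ blocks of size $B$, and let each $T_j$ take one uniformly random coordinate from each block, independently. Let $|Q|=s\le4d$. Each of the $s\Delta$ choices made for $Q$ repeats an earlier one with conditional probability at most $s/B$. Hence \eqref{eq:exp} fails for $Q$ with probability at most
\[
\binom{s\Delta}{\epsilon s\Delta}\Big(\frac sB\Big)^{\epsilon s\Delta}\le\Big(\frac{s}{4ed}\Big)^{\epsilon\Delta s}\le\Big(\frac{s}{4d}\cdot\frac{d}{e^2n}\Big)^{s}.
\]
There are at most $(en/s)^s$ sets of size $s$, and $\sum_{s\ge1}(4e)^{-s}<1$. So \eqref{eq:exp} holds for some choice, which we fix.

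Since $|T(Q)|>\Delta|Q|/2$, some coordinate belongs to exactly one $T_j$ with $j\in Q$. Removing this $j$ and repeating gives (i).

For (ii), start with $\bar Q=Q$. As long as some $l\notin\bar Q$ has $|T_l\cap T(\bar Q)|>2\epsilon\Delta$, add it to $\bar Q$. If $\bar Q$ reached size $2|Q|$, we would have $|T(\bar Q)|<(1-\epsilon)\Delta|\bar Q|$, contrary to \eqref{eq:exp}. So the process stops with $|\bar Q|<4d$. By \eqref{eq:exp} and Hall's theorem, there are disjoint sets $P_i\subseteq T_i$, $i\in\bar Q$, each of size $(1-\epsilon)\Delta$. For every node $l$, inside or outside $\bar Q$, at most $2\epsilon\Delta$ coordinates of $T_l$ lie in the sets $P_i$ with $i\in Q\setminus\{l\}$.

For $i\in Q$, let $\pi_i$ be the indicator vector of $P_i$ divided by $|P_i|$, and put $G_{l,i}=\langle\xi_l,\pi_i\rangle\ge0$. Then $G_{i,i}=1$ and
\[
\sum_{i\in Q\setminus\{l\}}G_{l,i}\le\kappa:=\frac{2\epsilon}{1-\epsilon}\quad\text{for every }l.
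\]
Therefore $G_Q=(G_{j,i})_{j,i\in Q}$ is invertible, and the absolute row sums of its inverse are at most $1/(1-\kappa)$. Put $\eta_i=\sum_{j\in Q}(G_Q^{-1})_{j,i}\,\pi_j$. These vectors are dual to the $\xi_j$, $j\in Q$. For $l\notin Q$, the sum in (ii) is at most $\kappa/(1-\kappa)=2\epsilon/(1-3\epsilon)\le\gamma$.
\end{proof}

\subsection{The Weighted Graph}
Let $\mathbb T^m=(\mathbb R/\mathbb Z)^m$, with its uniform probability measure. Let $\phi_j(\theta)\in[0,1)$ be the fractional part of $\langle\xi_j,\theta\rangle$. For $z\in\mathbb Z_\delta^n$, the \textit{cell} $z$ is the set of $\theta$ with $\lfloor\delta\phi_j(\theta)\rfloor=z_j$ for all $j$. Let $\nu(z)$ be its volume, and let $\mathcal V$ be the set of cells of positive volume. The pattern of a cell is
\[
\lambda(z)=\{j:z_j=0\}.
\]

The \textit{edge} $(j,z)$ of node $j$ joins the cells $z-e_j$ and $z$, where $e_j$ is the $j$-th unit vector. Its \textit{facet} is the set of points of the hypersurface $\{\phi_j=z_j/\delta\}$ that satisfy $\lfloor\delta\phi_l\rfloor=z_l$ for all $l\ne j$. Its weight $w(j,z)$ is the measure of the facet under the uniform probability measure on that hypersurface. We keep only the edges of positive weight. No two of the $\xi_j$ are parallel, so both ends of such an edge lie in $\mathcal V$. The edges of each node have total weight $\delta$.

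The edge $(j,z)$ is \textit{active} if $z_j\in\{0,1\}$, and \textit{idle} otherwise. The ends of an active edge have patterns $\lambda$ and $\lambda\cup\{j\}$ for some $\lambda\not\ni j$, and we call $\lambda$ the pattern of the edge. The ends of an idle edge have the same pattern.

We record three facts.
\begin{itemize}
\item[P1.] The number of edges is at most $M=n\binom{n\delta\Delta+m}{m}$. Indeed, fewer than $n\delta\Delta$ hyperplanes $\langle\xi_j,\theta\rangle\in\frac1\delta\mathbb Z$ meet the open unit cube. They cut it into at most $\sum_{s\le m}\binom{n\delta\Delta}{s}\le\binom{n\delta\Delta+m}{m}$ regions, each contained in one cell.
\item[P2.] Let $\Gamma=\{(\langle\xi_j,y\rangle\bmod\delta)_{j\in[0:n)}:y\in\mathbb Z^m\}$. This group acts freely on cells and edges by adding to $z$. The action comes from the translations by $y/\delta$, so it preserves $\nu$ and $w$. The order of $\Gamma$ divides $\delta^m$. By Lemma \ref{lem:forms}(i), $\Gamma$ projects onto $\mathbb Z_\delta^Q$ whenever $|Q|\le2d$.
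\item[P3.] Let $u$ belong to a basis of $\mathbb Z^m$, and let $\theta$ be uniform. The circle $\theta+\mathbb Ru$ crosses the facet of $(j,z)$ on average $|\langle\xi_j,u\rangle|\,w(j,z)$ times. This is Fubini's theorem in the coordinates of that basis.
\end{itemize}

For $Z\subseteq\mathcal V$, let $\partial Z$ be the set of edges with exactly one end in $Z$. Let $\partial_QZ$ consist of those among them that belong to nodes outside $Q$, and $\partial^0Z$ of those that are idle. Write $w_j^-(z)=w(j,z)$ and $w_j^+(z)=w(j,z+e_j)$, and put
\[
t_Q(Z)=\sum_{j\in Q}\sum_{z\in Z}\big(w_j^-(z)+w_j^+(z)\big).
\]
For any edge weights $v$ and a given task, define
\[
a_j^v(Z)=\frac12\sum_{z\in Z}\alpha_j(\lambda(z))\sum_{e}v(e),\qquad
D^v(Z)=\sum_j\Big(c_j-\frac kn\Big)a_j^v(Z),
\]
where $e$ runs over the active edges of node $j$ at the cell $z$.

The next lemma shows that the weights $w$ satisfy a version of C2 with room to spare.

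\begin{Lemma}\label{lem:flux}
Let $Z\subseteq\mathcal V$.
\begin{itemize}
\item[(i)] If $|Q|\le2d$, then $t_Q(Z)\le2\delta|Q|\,\nu(Z)+\gamma\,w(\partial Z)$.
\item[(ii)] For every task such that $\lambda(z)\in\Omega$ for all $z\in Z$, we have $|D^w(Z)|\le\gamma\,w(\partial_QZ)+w(\partial^0Z)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $U$ be a set of at most $2d$ nodes, with vectors $\eta_j$ from Lemma \ref{lem:forms}(ii). For $j\in U$, let $g_j$ be a function on $[0,1)$ that is affine on each interval $[s/\delta,(s+1)/\delta)$. Denote by $g_j^-(z)$ and $g_j^+(z)$ its limits at the lower and upper end of the interval with $s=z_j$. Suppose that $|g_j^\pm(z)|\le1$ for all $z\in Z$. Consider the vector field
\[
F(\theta)=\sum_{j\in U}g_j(\phi_j(\theta))\,\eta_j .
\]
On the cell $z$ its divergence is $\delta\sum_{j\in U}(g_j^+(z)-g_j^-(z))$.

Each hypersurface of node $l$ has area $\|\xi_l\|_2$. So the flux of $F$ through one of its facets, in the direction of $\xi_l$, is the integral of $\langle F,\xi_l\rangle$ over the facet against the probability measure on the hypersurface. If $l\in U$, then $\langle F,\xi_l\rangle=g_l(\phi_l)$. If $l\notin U$, then $F$ is continuous across the facet, and $|\langle F,\xi_l\rangle|\le\gamma$ on the cells of $Z$.

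Apply the divergence theorem to each cell of $Z$ and add the results. The edges of nodes outside $U$ with both ends in $Z$ cancel, and we obtain
\begin{equation}\label{eq:gauss}
\Big|\sum_{j\in U}\sum_{z\in Z}\Big(g_j^+(z)w_j^+(z)-g_j^-(z)w_j^-(z)-\delta\big(g_j^+(z)-g_j^-(z)\big)\nu(z)\Big)\Big|\le\gamma\,w(\partial_UZ).
\end{equation}
Taking $U=Q$, $g_j^+=1$ and $g_j^-=-1$ gives (i).

For (ii), let
\[
g(x)=\begin{cases}x-\frac1{2\delta},&0\le x<\frac1\delta,\\[2pt] x-\frac12-\frac1{2\delta},&\frac1\delta\le x<1.\end{cases}
\]
Let $J$ be a $k$-set of nodes with indicator function $1_J$. Put $U=Q\cup J$, so that $|U|\le d+1+k\le2d$, and take $g_j=(c_j-1_J(j))g$. We have $|g|\le1/2$, and $|c_j-1_J(j)|\le1$ unless $j$ is the failed node $i$. For that node $|c_i-1_J(i)|\le\delta$, but $z_i=0$ on $Z$, where $|g|\le1/(2\delta)$. So \eqref{eq:gauss} applies.

The function $g$ has slope one. In the sum $\sum_{z\in Z}(g^+(z)w_j^+(z)-g^-(z)w_j^-(z))$, the active edges contribute exactly $a_j^w(Z)$. An idle edge contributes nothing unless it lies in $\partial^0Z$, because $g$ is continuous there. Hence
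\[
\Big|\sum_j\big(c_j-1_J(j)\big)\big(a_j^w(Z)-\nu(Z)\big)\Big|\le\gamma\,w(\partial_QZ)+w(\partial^0Z).
\]
The terms in $\nu(Z)$ cancel since $\sum_jc_j=|J|$. Averaging over all $k$-sets $J$ gives (ii).
\end{proof}

We also need two isoperimetric inequalities. An \textit{orthant} of $Q$ is a family $O=\{\lambda:\lambda\cap Q=\Lambda\}$ with $\Lambda\subseteq Q$. Write $\mathcal V_O=\{z\in\mathcal V:\lambda(z)\in O\}$, and put
\[
\tau=\delta^{-m},\qquad \omega=\frac{\tau^2}{m\,2^{d+1}} .
\]

\begin{Lemma}\label{lem:iso}
Let $Z\subseteq\mathcal V$.
\begin{itemize}
\item[(i)] If $\nu(Z)\le\tau$, then $4d\delta\,\nu(Z)\le\gamma\,w(\partial Z)$.
\item[(ii)] Let $O$ be an orthant of a set $Q$ with $|Q|\le d+1$, and let $Z\subseteq\mathcal V_O$. If both $Z$ and $\mathcal V_O\setminus Z$ have volume at least $\tau$, then $w(\partial_QZ)+w(\partial^0Z)\ge\omega$.
\end{itemize}
\end{Lemma}

\begin{proof}
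We identify a set of cells with its union in $\mathbb T^m$.

(i) Let $\beta_t$ be the measure of the projection of $Z$ along the coordinate $t$. The Loomis--Whitney inequality \cite{LW} states that $\prod_t\beta_t\ge\nu(Z)^{m-1}$. Hence
\[
\sum_t\beta_t\ge m\,\nu(Z)^{1-1/m}\ge m\delta\,\nu(Z).
\]
The circles in direction $t$ that lie inside $Z$ have measure at most $\nu(Z)$. Almost every other circle that meets $Z$ crosses facets of $\partial Z$ at least twice. Summing P3 over the $m$ coordinate directions gives $\Delta\,w(\partial Z)\ge2m(\delta-1)\nu(Z)$. Thus $w(\partial Z)\ge B\delta\,\nu(Z)$, and $\gamma B\delta=96d\delta$.

(ii) Order $Q$ as in Lemma \ref{lem:forms}(i), and replace the coordinate $\theta_{t_a}$ by $\phi_{i_a}$ for each $a$. This change of coordinates is unitriangular with entries in $\{0,1\}$, so it is an automorphism of $\mathbb T^m$. Let $u_t$, $t\in[0:m)$, be the corresponding basis of $\mathbb Z^m$. Back substitution shows that the $t_a$-th entry of $u_t$ has absolute value at most $2^{|Q|-a}$. It follows that $\|u_t\|_1\le2^{|Q|}$, and so $|\langle\xi_l,u_t\rangle|\le2^{d+1}$ for all $l$.

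In the new coordinates $\mathcal V_O$ is a product of arcs and circles. Let $V=\nu(\mathcal V_O)\le1$, and choose $\theta,\theta'$ independently and uniformly in $\mathcal V_O$. With probability at least $\tau^2/V^2$ we have $\theta\in Z$ and $\theta'\notin Z$. Pass from $\theta$ to $\theta'$ by changing one coordinate at a time. Every intermediate point is uniform in $\mathcal V_O$. For some $t$, the $t$-th step leaves $Z$ with probability at least $\tau^2/(mV^2)$.

When it does, the circle in direction $u_t$ through the current point almost surely crosses the facet of an edge of $\partial Z$ with both ends in $\mathcal V_O$. Such an edge lies in $\partial_QZ\cup\partial^0Z$. By P3, this event has probability at most $2^{d+1}(w(\partial_QZ)+w(\partial^0Z))/V$. Comparing the two estimates proves (ii).
\end{proof}

\subsection{Rounding the Weights}
Some facets are extremely small, so the weights $w$ cannot be used as they stand. We discard a few cells and round the remaining weights. Put
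\[
W=100\,n\,m\,2^{d+1}\delta^{2m+2}M^2,\qquad \rho=\frac{10n\delta M}{W}.
\]
Note that $10\delta\rho\le\omega$.

\begin{Lemma}\label{lem:round}
There are a set $Y\subseteq\mathcal V$ and nonnegative edge weights $w'$ with the following properties.
\begin{itemize}
\item[(i)] The weights $w'$ are $\Gamma$-invariant integer multiples of $1/W$. They vanish on all edges with an end in $Y$, and they add up to $\delta$ over the edges of each node.
\item[(ii)] $w'\le2w$, and $\sum_e|w(e)-w'(e)|\le\rho$.
\item[(iii)] $w(\partial Z)\le4w'(\partial Z)+\nu(Z)$ for every $Z\subseteq\mathcal V\setminus Y$.
\end{itemize}
\end{Lemma}

\begin{proof}
Call an edge \textit{light} if $w(e)<1/W$, and \textit{heavy} otherwise. The light edges have total weight at most $\zeta=M/W$. Let $\ell(Z)$ be the sum, over $z\in Z$, of the weights of the light edges at $z$. Let $h(Z)$ be the weight of the heavy edges in $\partial Z$. The function
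\[
\Phi(Z)=h(Z)+\nu(Z)-\ell(Z)
\]
is a cut function plus an additive function, so it is submodular. Its minimizers are therefore closed under union. Let $Y$ be the largest minimizer. Since $\Phi$ is $\Gamma$-invariant, so is $Y$. Call an edge \textit{live} if it is heavy and has no end in $Y$.

From $\Phi(Y)\le\Phi(\emptyset)=0$ we get $h(Y)+\nu(Y)\le2\zeta$, and so $w(\partial Y)\le3\zeta$. By Lemma \ref{lem:flux}(i) with $Q=\{j\}$, the edges of node $j$ with an end in $Y$ weigh at most $(4\delta+1)\zeta$.

Give each live edge the weight $\lfloor Ww(e)\rfloor/W$, which is at least $w(e)/2$, and give the other edges weight zero. Node $j$ loses a total weight
\[
L_j\le(4\delta+2)\zeta\le5\delta\zeta\le1/M .
\]
It therefore has a live edge with $w(e)\ge1/M$. Spread $L_j$ equally over the $\Gamma$-orbit of this edge, and call the resulting weights $w'$. All orbits have $|\Gamma|$ elements and $|\Gamma|$ divides $W$, so $WL_j$ is a multiple of $|\Gamma|$. This proves (i) and (ii).

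Finally, let $Z\subseteq\mathcal V\setminus Y$. Let $x$ be the $w$-weight of the live edges in $\partial Z$, and let $y$ be the $w$-weight of the heavy edges between $Z$ and $Y$. Then
\[
0\le\Phi(Y\cup Z)-\Phi(Y)=x-y+\nu(Z)-\ell(Z).
\]
Hence $w(\partial Z)\le x+y+\ell(Z)\le2x+\nu(Z)$. Since $x\le2w'(\partial Z)$, this gives (iii).
\end{proof}

\section{New MDS Codes with $\delta$-Optimal Access Property for All Nodes}

We now apply the generic construction with
\begin{equation}\label{eq:p}
p_j(\lambda)=\frac12\sum_e w'(e),\qquad N=2n\delta W,
\end{equation}
where $e$ runs over the active edges of node $j$ with pattern $\lambda$. By Lemma \ref{lem:round}(i), every $Np_j(\lambda)$ is a multiple of $n\delta$.

\begin{Theorem}\label{thm:verify}
The functions $p_j$ in \eqref{eq:p} are probability distributions, and they satisfy C1 and C2.
\end{Theorem}

\begin{proof}
Let $|Q|\le d+1$, so that $|Q\cup\{j\}|\le2d$. By P2 and Lemma \ref{lem:round}(i), the total weight $\delta$ of the edges $(j,z)$ is spread uniformly over the values of $z$ on $Q\cup\{j\}$. The active edges are those with $z_j\in\{0,1\}$. So $p_j$ is a probability distribution, under which the events $i\in\lambda$, for $i\in Q\setminus\{j\}$, are independent with probability $1/\delta$. This gives C1. It also shows that, for an orthant $O$ of $Q$, the value $a_j(O)$ does not depend on $j$.

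Fix a task. Since $\sum_j(c_j-k/n)=0$, we have $D(O)=0$ for every orthant $O$ of $Q$. The family $\Omega$ is a union of orthants, and both sides of C2 are additive over orthants. It therefore suffices to prove
\begin{equation}\label{eq:goal}
|D(X)|\le\frac1\delta\sum_{j\notin Q}b_j(X)
\end{equation}
for $X\subseteq O\subseteq\Omega$. Neither side changes if $X$ is replaced by $O\setminus X$. Put
\[
Z=\{z\in\mathcal V\setminus Y:\lambda(z)\in X\},
\]
and define $\bar Z$ in the same way from $O\setminus X$. We may assume that $\nu(Z)\le\nu(\bar Z)$.

An idle edge in $\partial Z$ has an end in $Y$, because its two ends have the same pattern. So $w'$ vanishes on $\partial^0Z$. By \eqref{eq:p}, $a_j(X)=a_j^{w'}(Z)$, and $2b_j(X)$ is the $w'$-weight of the edges of node $j$ in $\partial Z$. Thus \eqref{eq:goal} becomes
\begin{equation}\label{eq:goal2}
|D^{w'}(Z)|\le\frac1{2\delta}\,w'(\partial_QZ).
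\end{equation}
We distinguish two cases.

\begin{itemize}
\item[(i)] Suppose that $\nu(Z)\le\tau$. By Lemmas \ref{lem:flux}(i) and \ref{lem:iso}(i), every set $U$ of at most $2d$ nodes satisfies
\[
t_U(Z)\le2\gamma\,w(\partial Z).
\]
Since $w'\le2w$, we have $a_j^{w'}(Z)\le t_{\{j\}}(Z)$. For the failed node $i$ of a repair task, $\alpha_i=1/\delta$ on $Z$, so even $|c_i|\,a_i^{w'}(Z)\le t_{\{i\}}(Z)$. Let $J$ be a uniformly random $k$-set of nodes. Then
\[
|D^{w'}(Z)|\le t_Q(Z)+\mathbb E\,t_J(Z)\le4\gamma\,w(\partial Z).
\]
On the other hand, Lemma \ref{lem:round}(iii) and $\nu(Z)\le\gamma w(\partial Z)$ give
\[
w'(\partial_QZ)\ge w'(\partial Z)-2t_Q(Z)\ge\Big(\frac{1-\gamma}4-4\gamma\Big)w(\partial Z)\ge\frac18\,w(\partial Z).
\]
As $4\gamma=1/(16\delta)$, we obtain \eqref{eq:goal2}.

\item[(ii)] Suppose that $\nu(Z)>\tau$. Then also $\nu(\mathcal V_O\setminus Z)\ge\nu(\bar Z)>\tau$. Put $x=w(\partial_QZ)$. By Lemma \ref{lem:round}(ii), $w(\partial^0Z)\le\rho$. Hence Lemma \ref{lem:iso}(ii) gives
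\[
x\ge\omega-\rho\ge(10\delta-1)\rho .
\]
The weight of each edge enters $D^v(Z)$ with a coefficient of absolute value at most one. For the failed node this again uses $\alpha_i=1/\delta$. By Lemmas \ref{lem:flux}(ii) and \ref{lem:round}(ii),
\[
|D^{w'}(Z)|\le\gamma x+2\rho,\qquad w'(\partial_QZ)\ge x-\rho .
\]
Finally,
\[
\frac{x-\rho}{2\delta}-\gamma x\ge\frac{x-2\rho}{4\delta}\ge\frac{(10\delta-3)\rho}{4\delta}\ge2\rho,
\]
which proves \eqref{eq:goal2}.
\end{itemize}
This establishes C2.
\end{proof}

Combining Theorems \ref{thm:generic} and \ref{thm:verify} gives the main result.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For all $n>d>k\ge1$ and every finite field $\mathbb F_q$, there is a linear $(n,k)$ MDS code $\mathcal C$ over $\mathbb F_q$ with the $\delta$-optimal access property for all nodes, where $\delta=d-k+1$, and with
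\[
N\le\exp\Big(C\,d\,\delta^2\,\ln\frac{en}{d}\,\ln\frac{\delta n}{d}\Big).
\]
The symbols read from a helper depend only on that helper and on the failed node.
\end{Theorem}

\begin{proof}
Let $s$ be the least integer with $q^s>T$, so that $s=O(d\log n)$. Theorems \ref{thm:generic} and \ref{thm:verify} give a code over $\mathbb F_{q^s}$ with sub-packetization level $2n\delta W$. Write each symbol as $s$ symbols of $\mathbb F_q$. This preserves the MDS property and the access property, and gives $N=2sn\delta W$.

Since $n\delta\Delta/m=n\delta/B\le n/d$, we have $M\le n(2en/d)^m$. From the definition of $W$,
\[
\ln N=O\Big(m\ln\frac{\delta n}{d}+d+\ln n\Big).
\]
It remains to note that $m=O(d\,\delta^2\ln(en/d))$ and $\ln n\le d+\ln(n/d)$.
\end{proof}

Let $N^*(n,k,\delta)$ be the least sub-packetization level of a linear $(n,k)$ MDS code over a given finite field with the $\delta$-optimal access property for all nodes. Here the symbols read may depend on the set of helpers.

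\begin{Corollary}
For each $\delta\ge2$ there is a constant $C_\delta$ such that, for all $k\ge1$ and $n\ge k+\delta$,
\[
\frac{\ln\delta}{\delta}\,(k-1)\le\ln N^*(n,k,\delta)\le C_\delta\,k\ln^2\frac{en}{k}.
\]
In particular, the following hold for fixed $\delta$.
\begin{itemize}
\item[(i)] There is $R_\delta>0$ such that $N^*(n,k,\delta)\le\delta^{n/(2\delta)}$ whenever $k\le R_\delta n$.
\item[(ii)] $N^*(n,k,\delta)=2^{o(n)}$ if and only if $k=o(n)$.
\item[(iii)] If $k$ is fixed as well, then $N^*(n,k,\delta)=n^{O(\log n)}$.
\end{itemize}
\end{Corollary}

\begin{proof}
The lower bound is Lemma \ref{lem:TWB}. The upper bound is Theorem \ref{thm:main}, since $k\le d\le\delta k$. Parts (i) and (ii) follow because $R\ln^2(e/R)\to0$ as $R\to0$, and (iii) is immediate.
\end{proof}

\section{Conclusion}
We have shown that, for fixed $\delta$, the sub-packetization level needed for the $\delta$-optimal access property is governed by the dimension of the code, with only a polylogarithmic dependence on its length in the exponent. At low rates this improves exponentially on the level $\delta^{\lceil n/\delta\rceil}$ of the best earlier codes. The gain comes from letting the nodes that are not contacted carry information between the parity checks.

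Several questions remain open. We do not know whether the factor $\log^2(en/k)$ can be reduced, or whether a level polynomial in $n$ is possible for fixed $k$. The bound \eqref{eq:BVK} leaves room for an improvement at every rate below $1/\delta$, whereas our proof gives one only at very small rates. It would also be valuable to improve the dependence on $\delta$ and to find explicit codes with moderate constants.

\end{document}
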